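# Algebraic descriptions of the Cassou-Noguès–Taylor operations in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Köck proved that the Cassou-Noguès–Taylor operation $\psi_k^{\rm CNT}$ on the locally free class group of a finite group $G$ is a symmetric power operation when $k$ is prime to $|G|$. We treat all $k$, all $G$ and all number fields $K$. We show that $\psi_k^{\rm CNT}$ comes from a natural operation on $K_0(RG)$, defined for all commutative $O_K$-algebras $R$, if and only if an explicit condition on Schur indices holds. When it holds, we construct the operation on projective modules. It fails for $k=3$ and a group of order $63$.

## 1. Introduction

Let $G$ be a finite group of order $N$, let $K$ be a number field, and let $k\ge1$. Write $\mathrm{Ch}(G)$ for the ring of virtual characters. The Adams operation and its adjoint for the character pairing are
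$$\psi^k\chi(g)=\chi(g^k),\qquad \hat\psi^k\chi(h)=\sum_{g^k=h}\chi(g).$$
Fröhlich describes the class group $\mathrm{Cl}(O_KG)\subset K_0(O_KG)$ by homomorphisms $f$ on $\mathrm{Ch}(G)$. When $f\mapsto f\circ\psi^k$ induces an endomorphism of the class group, we call it $\psi_k^{\rm CNT}$.

### Previous results

Cassou-Noguès and Taylor [CNT], [T, Ch. 9] proved that $\psi_k^{\rm CNT}$ exists under two assumptions: the primes dividing $N$ are unramified in $K$, and $k$ is odd if $G$ has an irreducible symplectic character. Chinburg, Pappas and Taylor [CPT, §6] extended the underlying local construction to certain $p$-adically complete domains in which $p$ is prime and Frobenius lifts.

Burns and Chinburg [BC] asked whether $\psi_k^{\rm CNT}$ has an algebraic description in terms of modules. The best answer I know is the following.

**Köck's theorem** [K1, Theorems 1.6 and 3.7]. *Let $mm'\equiv1 \pmod N$. Symmetric powers define a map $\sigma^m$ on $K_0(RG)$, natural in the commutative ring $R$, and $\sigma^m=\psi_{m'}^{\rm CNT}$ on $\mathrm{Cl}(O_KG)$. There is also a natural additive map $\mathrm{Ad}^m$ which equals $m\,\psi_{m'}^{\rm CNT}$ on $\mathrm{Cl}(O_KG)$.*

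No ramification hypothesis is needed here [K1, Corollary 3.5 and Remark 3.11]. Köck [K2] extended these operations to Dedekind schemes, and Pappas [P] used cyclic powers of prime degree not dividing $N$. For general $G$, these descriptions of $\psi_k^{\rm CNT}$ all require $\gcd(k,N)=1$.

### New results

An **operation over $O_K$** is a family of maps of sets $K_0(RG)\to K_0(RG)$, natural in the commutative $O_K$-algebra $R$. This covers $\sigma^m$, and every other construction on $K_0$ by tensor powers, Schur functors, induction, restriction or bimodules that commutes with base change.

Conversely, an operation is given by universal formulas. Evaluating it on the universal idempotent $r\times r$ matrix shows that it sends $[\operatorname{im}e]$ to $[\operatorname{im}E^+(e)]-[\operatorname{im}E^-(e)]$. Here the coefficients of the idempotent matrices $E^\pm(e)$ are polynomials over $O_K$ in the coefficients of $e$.

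For a field $F$ of characteristic $0$, let $\mathrm{Ch}_F(G)$ be the group of characters of virtual $FG$-modules, and let $s_F(\chi)$ be the Schur index. The *$k$-part* of a positive integer is its largest divisor composed of primes dividing $k$.

**Theorem A.** *For any $G$, $K$ and $k$, the following are equivalent.*

1. *For every finite extension $L/K$, the map $\psi_k^{\rm CNT}$ exists on $\mathrm{Cl}(O_LG)$, and one additive operation over $O_K$ restricts to all these maps.*
2. *Some operation over $O_K$ restricts to $\psi_k^{\rm CNT}$ on $\mathrm{Cl}(O_LG)$ for every totally imaginary finite extension $L/K$.*
3. *$\hat\psi^k\,\mathrm{Ch}_F(G)\subset \mathrm{Ch}_F(G)$ for every field $F\supset K$.*
4. *For all irreducible characters $\chi,\theta$, the $k$-part of $s_{K(\theta)}(\chi)$ divides $\langle\psi^k\chi,\theta\rangle$.*

*Suppose these hold. Choose $m\ge1$ prime to $N$ such that $km-1$ is divisible by the prime-to-$k$ part of every $s_K(\chi)$. Then*
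$$\psi_k^{\rm CNT}=\sigma^m\circ\Psi\quad\text{on every }\mathrm{Cl}(O_LG).$$
*Here $\Psi$ is an additive operation. For $R$ flat and finitely generated over $O_K$ it is given by*
$$\Psi[P]=[\Lambda(P)]-t\,[\mathrm{Ind}_1^G\mathrm{Res}^G_1P],$$
*where $t$ is a fixed integer and $\Lambda(P)$ is the projective module constructed in §5.*

Such an $m$ exists because Schur indices divide $N$. If $\gcd(k,N)=1$, condition (4) is vacuous. For $km\equiv1\pmod N$ one can then take $\Psi=\mathrm{id}$, which gives Köck's formula.

Condition (4) holds for **all** $k$, and one can take $m=1$, whenever all Schur indices over $K$ are $1$. This covers every group over a splitting field. It also covers symmetric groups, dihedral groups and nilpotent groups of odd order over every number field.

The proof needs the following local theorem. It has no hypothesis on ramification or Frobenius lifts.

**Theorem B.** *Let $S$ be any $p$-adically complete commutative ring. The group $\mathrm{Det}\,K_1(SG)$ is stable under $f\mapsto f\circ\psi^k$.*

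In particular, the ramification hypothesis of [CNT] is unnecessary for every $k$, and $\psi_k^{\rm CNT}$ always exists over totally imaginary fields (Corollary 3.3).

The obstruction in Theorem A can occur on a single class group, within the original hypotheses of [CNT].

**Theorem C.** *Let $G=\langle a,b\mid a^7=b^9=1,\ bab^{-1}=a^2\rangle$ and $K=\mathbb Q(\sqrt{-211})$. No operation over $O_K$ restricts to $\psi_3^{\rm CNT}$ on $\mathrm{Cl}(O_KG)$.*

Thus the question of Burns and Chinburg, read as a question about operations compatible with base change, is settled for all $G$, $K$ and $k$. The module $\Lambda(P)$ involves choices, although its class does not depend on the choices made for $P$. I do not claim that it is a functor of $P$. Remark 5.4 gives a case where exact functors suffice.

## 2. Preliminaries

Projective modules are finitely generated left modules. Standard facts on group rings are taken from [CR] and [Se], and those on localization in $K$-theory from [W, Ch. V].

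### Determinants

For a commutative ring $S$, put $\bar S=S\otimes_{\mathbb Z}\bar{\mathbb Q}$. For an automorphism $u$ of a projective $SG$-module $M$, put
$$\mathrm{Det}(u)(\chi)=\det\nolimits_{\bar S}\bigl(u\mid \mathrm{Hom}_{\bar{\mathbb Q}G}(V_\chi,M\otimes\bar{\mathbb Q})\bigr).$$
This defines $\mathrm{Det}:K_1(SG)\to\mathrm{Hom}(\mathrm{Ch}(G),\bar S^\times)$. For a unit of $SG$ it is the determinant of that unit in the representation $V_\chi$. Write $\psi_kf=f\circ\psi^k$.

Base change composes $f$ with a ring map. Transfer along a finite free extension composes $f$ with the norm. Induction from a subgroup precomposes $f$ with restriction of characters. Hence **all three commute with $\psi_k$**.

Let $B$ be a $KG$-bimodule, central over $K$, with rational-valued character. The functor $B\otimes_{KG}-$ induces an endomorphism $b$ of $\mathrm{Ch}(G)$, with adjoint $b^*$. Decomposing into isotypic components gives, for any $K$-algebra $S$,
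$$\mathrm{Det}(B\otimes z)=\mathrm{Det}(z)\circ b^*\qquad(z\in K_1(SG)).\tag{2.1}$$

### Class groups

For a number field $L$, the boundary maps $\partial$ identify $\mathrm{Cl}(O_LG)$ with
$$\operatorname{coker}\Bigl(K_1(LG)\to\bigoplus_{\mathfrak q}K_1(L_{\mathfrak q}G)/\operatorname{im}K_1(O_{L,\mathfrak q}G)\Bigr).\tag{2.2}$$
If $M,M'$ are projective lattices in the same $LG$-module and $M'_{\mathfrak q}=z_{\mathfrak q}M_{\mathfrak q}$ for automorphisms $z_{\mathfrak q}$, then
$$[M']-[M]=\sum_{\mathfrak q}\partial z_{\mathfrak q}.\tag{2.3}$$

The map Det identifies $K_1(L_{\mathfrak q}G)$ with the Galois-equivariant homomorphisms on $\mathrm{Ch}(G)$. By the Hasse–Schilling–Maass and Wang theorems, it identifies $K_1(LG)$ with the equivariant $f:\mathrm{Ch}(G)\to\bar{\mathbb Q}^\times$ such that $f(\chi)$ is positive at all real places of $L(\chi)$ for each irreducible symplectic $\chi$. The map $\psi_k^{\rm CNT}$ is the one induced by $\psi_k$ on (2.2).

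### Schur indices

Let $\chi$ be irreducible with values in $F$. Write $A_\chi$ for the corresponding simple factor of $FG$, and $[\chi]\in\mathrm{Br}(F)$ for its class. Its index is $s_F(\chi)$. Over a number field, the index equals the order.

For any $F$, a virtual character lies in $\mathrm{Ch}_F(G)$ exactly when it is $F$-valued and the multiplicity of each irreducible $\chi$ is divisible by $s_F(\chi)$.

**Lemma 2.1.** *Let $\chi,\theta$ be irreducible with values in $F$, and let $\mu=\langle\psi^k\chi,\theta\rangle$. Then $\mu[\theta]=k\mu[\chi]$ in $\mathrm{Br}(F)$.*

*Proof.* The Goldman element gives a homomorphism $\mathfrak S_k\to(A_\chi^{\otimes k})^\times$ which becomes the permutation action on $V_\chi^{\otimes k}$ over $\bar F$ [KMRT, §10.A]. It commutes with the diagonal image of $G$.

Let $e_\lambda\in\mathbb Q\mathfrak S_k$ be a primitive idempotent, with Schur functor $S_\lambda$. Let $e_\theta\in FG$ be the central idempotent of $\theta$. Then $e_\theta e_\lambda A_\chi^{\otimes k}$ is a module over $A_\theta\otimes(A_\chi^{\otimes k})^{\rm op}$ of dimension
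$$\langle S_\lambda\chi,\theta\rangle\,\theta(1)\chi(1)^k.$$
That algebra has degree $\theta(1)\chi(1)^k$, so its index divides $\langle S_\lambda\chi,\theta\rangle$. Hence this integer kills $[\theta]-k[\chi]$. Finally, $\psi^k$ is an integer combination of the $S_\lambda$ with $|\lambda|=k$. ∎

## 3. Proof of Theorem B

Angle brackets, as in $\mathbb Z_p\langle a\rangle$, denote the $p$-adic completion of a commutative polynomial ring.

We first treat $p$-groups. In place of the integral group logarithm of [CNT] and [CPT], we use a factorization in the spirit of Amitsur's determinant formula [Am].

**Proposition 3.1.** *Theorem B holds when $G$ is a $p$-group.*

*Proof.* The powers of the augmentation ideal of $\mathbb Z_pG$ tend to $0$. So $K_1(SG)$ is generated by the image of $K_1(S)$ and by the units $1+\sum s_g(g-1)$. Elements of the first kind have determinant $\chi\mapsto s^{\chi(1)}$, which is fixed by $\psi_k$. By naturality it suffices to treat
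$$S=\mathbb Z_p\langle a_g:g\in G\rangle,\qquad u=1+\sum a_g(g-1).$$

*Step 1: the power map on cyclic words.* Let $\mathcal F$ be the free monoid on letters $y_g$, and put $X_g=y_g-1$. Then $\mathbb Z[\mathcal F]$ is the free ring on the $X_g$. Let $\pi$ be its additive endomorphism given by $f\mapsto f^k$ for $f\in\mathcal F$.

The map $\pi$ is the composite of the ring map $f\mapsto f^{\otimes k}$ with multiplication. The former sends $X_g$ to $(1+X_g)^{\otimes k}-1$, which has no constant term. So $\pi$ does not lower the order in the $X_g$. It therefore extends linearly and continuously to the noncommutative power series ring $A\langle\!\langle X\rangle\!\rangle$ over any commutative ring $A$.

Let $\tau$ be the continuous linear map sending each word in the $X_g$ to its class under cyclic rotation. Its kernel is the closed span of the additive commutators. Since
$$(ff')^k-(f'f)^k=[f,\ f'(ff')^{k-1}],$$
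the map $\pi$ preserves this kernel. By the Baker–Campbell–Hausdorff formula, $\tau\log$ and $\tau\pi\log$ are therefore continuous homomorphisms on the group $1+(a,X)$ in $\mathbb Q[[a]]\langle\!\langle X\rangle\!\rangle$.

*Step 2: a solution with power series coefficients.* Put $\tilde u=1+\sum a_gX_g$. Successive approximation by degree in $a$ gives a convergent ordered product
$$\tilde u=\prod_j(1+t_jf_j)\quad\text{in }\mathbb Z[\mathcal F][[a]].$$
Here $f_j\in\mathcal F$, and $t_j$ is an integer multiple of a nonconstant monomial in $a$. Put
$$\tilde v=\prod_j(1+t_jf_j^k).$$
The two products agree at $X=0$, so $\tilde v\in1+(X)$. Comparing them factor by factor gives
$$\tau\log\tilde v=\tau\pi\log\tilde u.\tag{3.1}$$

The substitution $X_g\mapsto g-1$ is a continuous ring map $\mathbb Z[[a]]\langle\!\langle X\rangle\!\rangle\to\mathbb Z_p[[a]]G$. Let $v'$ be the image of $\tilde v$. Determinants are continuous here, as one sees by realizing the representations by matrices over a ring of algebraic integers. Diagonalizing $g$ shows that $\mathrm{Det}(1+tg^k)=\psi_k\mathrm{Det}(1+tg)$. Hence
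$$\mathrm{Det}\,v'=\psi_k\mathrm{Det}\,u.\tag{3.2}$$

*Step 3: passage to polynomial coefficients.* Choose one word $w$ in each rotation class of nonempty words in the $X_g$, and order these representatives by increasing length.

For nonempty words $w_1,w_2$, the group commutator of $1+cw_1$ and $1+w_2$ is $1+c(w_1w_2-w_2w_1)$ plus longer words. Induction on length therefore gives
$$\tilde v=\gamma\prod_w(1+c_ww),\qquad c_w\in\mathbb Z[[a]],$$
where $\gamma$ is an $(X)$-adic limit of products of commutators in $1+(X)$.

The coefficient of the class of $w$ in $\tau\log\tilde v$ is $c_w$ plus a rational polynomial in the $c_{w'}$ with $w'$ shorter than $w$. Every coefficient of the right side of (3.1) lies in $\mathbb Q[a]$, because $\pi$ does not lower order. By induction,
$$c_w\in\mathbb Q[a]\cap\mathbb Z[[a]]=\mathbb Z[a].$$
So the image of $\prod_w(1+c_ww)$ converges $p$-adically to a unit $v$ of $\mathbb Z_p\langle a\rangle G$. The image of $\gamma$ has trivial determinant. Thus (3.2) gives $\mathrm{Det}\,v=\psi_k\mathrm{Det}\,u$ over $\mathbb Z_p[[a]]$, and hence over its subring $\mathbb Z_p\langle a\rangle$. ∎

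Now let $G$ be arbitrary, and let $J$ be the Jacobson radical of $\mathbb Z_pG$. By the Wedderburn–Azumaya lifting theorem [Az], there is a subalgebra
$$\Sigma=\Sigma_p\cong\prod_iM_{n_i}(\mathcal O_i)\subset\mathbb Z_pG\qquad\text{with}\qquad\Sigma/p\Sigma\cong\mathbb Z_pG/J.$$
Each $\mathcal O_i$ is the ring of integers of a finite unramified extension $E_i/\mathbb Q_p$.

For $p$-adically complete $S$, write $S\Sigma=S\otimes_{\mathbb Z_p}\Sigma$. The ideals $JSG\subset SG$ and $pS\Sigma\subset S\Sigma$ lie in the radicals and have the same quotient ring. Lifting invertible matrices and applying Gaussian elimination shows that
$$K_1(SG)\text{ is generated by the images of }K_1(S\Sigma)\text{ and }1+JSG.\tag{3.3}$$

**Lemma 3.2.** *There are projective $\mathbb Z_pG\otimes\Sigma^{\rm op}$-modules $C',C''$ such that, for every finite-dimensional $\bar{\mathbb Q}_p\Sigma$-module $W$,*
$$[C'\otimes_\Sigma W]-[C''\otimes_\Sigma W]=\hat\psi^k[\mathbb Z_pG\otimes_\Sigma W].$$

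*Proof.* By Morita equivalence, a $\mathbb Z_pG\otimes\Sigma^{\rm op}$-module is a tuple of $\mathcal O_iG$-modules. The modules corresponding to $\mathbb Z_pG$ are projective over $\mathbb Z_pG$. They are therefore projective over $\mathcal O_iG$, since $\mathcal O_i$ is unramified. Let $\Phi_i$ be their $E_i$-valued characters. It suffices to show that $\hat\psi^k\Phi_i$ is the character of a virtual projective $\mathcal O_iG$-module.

If $p$ divides the order of $h$, it divides the order of every $k$-th root of $h$. So $\hat\psi^k\Phi_i$, like $\Phi_i$, vanishes on $p$-singular elements. By Brauer's theorem [Se, §16.2], it is uniquely an integer combination of the indecomposable projective characters over a sufficiently large field.

Since it is $E_i$-valued, it is a combination of their Galois orbit sums over $E_i$. These sums are characters of projective $\mathcal O_iG$-modules, because Schur indices over finite fields are $1$. ∎

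*Proof of Theorem B.* First let $G=C\times Q$, with $C$ cyclic and $Q$ a $p$-group. Given $z\in K_1(SG)$, apply Proposition 3.1 to $Q$ over the coefficient ring $SC$. Then apply the ring endomorphism induced by $c\mapsto c^k$ on $C$. The resulting element has determinant $\mathrm{Det}(z)(\lambda^k\boxtimes\psi^k\eta)$ at each irreducible character $\lambda\boxtimes\eta$. This proves the theorem for $p$-elementary groups.

For general $G$ we use (3.3). If $z\in K_1(S\Sigma)$, Lemma 3.2 gives
$$\mathrm{Det}(C'\otimes z-C''\otimes z)=\psi_k\mathrm{Det}(SG\otimes z).$$
Indeed, after extending scalars to split $\Sigma$, the element $z$ has components $z_W$ indexed by the simple modules $W$, and
$$\mathrm{Det}(C\otimes z)(\chi)=\prod_W\det(z_W)^{\langle\chi,\,C\otimes_\Sigma W\rangle}$$
for each of $C=C',\ C'',\ \mathbb Z_pG$.

It remains to treat $u\in1+JSG$. Let $l$ be the prime-to-$p$ part of $N$. Put $E=\mathbb Q_p(\mu_l)$ and $S'=S\otimes_{\mathbb Z_p}O_E$. The trace $O_E\to\mathbb Z_p$ is onto and $l$ is a unit. So successive approximation gives $h\in1+tO_E[[t]]$ with
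$$\mathrm{Norm}(h)^l=1+t.$$
Substituting $t=u-1$ shows that $[u]$ is the transfer of $lz$, where $z=[h(u-1)]\in K_1(S'G)$.

The Witt–Berman theorem [Se, §12.6] writes $l\cdot1_G$ as a sum of characters induced from the groups $\mathrm{Ch}_E(H)$. Since $\mu_l\subset E$, the subgroups $H$ that occur are $p$-elementary. The ring $\mathrm{Ch}_E(G)$ is the Grothendieck ring of $O_EG$-lattices, and it acts on $K_1(S'G)$ with Frobenius reciprocity [CR, §§38–39]. Hence $lz$ is a sum of elements induced from $p$-elementary subgroups. Induction and transfer commute with $\psi_k$, so the theorem follows. ∎

**Corollary 3.3.** *The map $\psi_k^{\rm CNT}$ exists on $\mathrm{Cl}(O_LG)$ in each of the following cases:*

- *$L$ is totally imaginary;*
- *$k$ is odd;*
- *$G$ has no irreducible symplectic character;*
- *$L$ contains a number field $K$ satisfying condition (4).*

*Proof.* By Theorem B and (2.2), we need only check that $\psi_k$ preserves the positivity condition describing $K_1(LG)$. In the first and third cases that condition is empty.

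Otherwise, let $f$ satisfy it, let $\chi$ be irreducible symplectic, and embed $\bar{\mathbb Q}$ in $\mathbb C$ with $L\subset\mathbb R$. Then
$$f(\psi^k\chi)=\prod_\theta f(\theta)^{\langle\psi^k\chi,\theta\rangle}.$$
Non-real $\theta$ occur in conjugate pairs and contribute positive factors. Symplectic $\theta$ also contribute positive factors.

For orthogonal $\theta$, the value $f(\theta)$ is real. At the chosen real place, $[\theta]$ is trivial and $[\chi]$ has order $2$. So $\langle\psi^k\chi,\theta\rangle$ is even: by Lemma 2.1 if $k$ is odd, and by (4) if $k$ is even. ∎

## 4. Reduced norms over Tate algebras

To work over rings of higher dimension, we need identities in $K_1$ itself and not only between determinants. The next proof adapts the classical argument for local division algebras.

**Lemma 4.1.** *Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, and let $T=\mathcal O\langle x_1,\dots,x_r\rangle$. Then $\mathrm{Det}$ is injective on $K_1(T[1/p]G)$.*

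*Proof.* Decompose the group algebra into simple factors, apply Morita equivalence and enlarge $\mathcal O$. It then suffices to show that the reduced norm is injective on $K_1(T\otimes_{\mathcal O}D)$, where $D$ is a central division algebra of degree $d$ over $\mathcal O[1/p]$.

By [R, §14], the maximal order of $D$ is $\Delta=\bigoplus_{j=0}^{d-1}W\varpi^j$. Here $W/\mathcal O$ is unramified of degree $d$, the element $\varpi^d$ is a prime of $\mathcal O$, and conjugation by $\varpi$ induces a generator $\sigma$ of $\mathrm{Gal}(W/\mathcal O)$. Put $\Gamma=T\otimes\Delta$ and $T_W=T\otimes W$.

The ring $\Gamma$ is Noetherian. The element $\varpi$ is a normal non-zero-divisor in its radical, and $\Gamma/\varpi\Gamma=\kappa[x]$ for a finite field $\kappa$. So $\Gamma$ has finite global dimension [MR, 7.3.7]. Localization and dévissage give an exact sequence
$$K_1(\Gamma)\to K_1(\Gamma[1/p])\to K_0(\kappa[x])=\mathbb Z,$$
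in which $[\varpi]$ maps to a generator. Also $K_1(\kappa[x])=\kappa^\times$. Hence every class in $K_1(\Gamma[1/p])$ has the form $[\delta]+[u]$ with $\delta\in D^\times$ and $u\in1+\varpi\Gamma$. We may arrange that $u(0)=1$.

Suppose this class has reduced norm $1$. Setting $x=0$ gives $\mathrm{Nrd}\,\delta=1$. So $[\delta]=0$, by the Nakayama–Matsushima theorem $SK_1(D)=0$. It follows that $\mathrm{Nrd}\,u=1$.

Let $\omega\in W$ lift a generator of $\kappa^\times$. We claim that
$$u=z\cdot\omega y\omega^{-1}y^{-1}\quad\text{with }z\in1+\varpi^dT_W,\quad y\in1+\varpi\Gamma.$$
Suppose this holds modulo $\varpi^j$. Modulo $\varpi^{j+1}$ the error is $1+c\varpi^j$ with $c\in T_W$. If $d\mid j$, absorb it into $z$. If $d\nmid j$, then $\omega/\sigma^j(\omega)-1$ is a unit, and we multiply $y$ by
$$1+c\,(\omega/\sigma^j(\omega)-1)^{-1}\varpi^j.$$
Completeness proves the claim.

Now $\mathrm{Norm}_{T_W/T}(z)=1$. Choose $w\in W$ of trace $1$, and put
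$$h=\sum_{i=0}^{d-1}z\,\sigma(z)\cdots\sigma^{i-1}(z)\,\sigma^i(w).$$
Then $h\equiv1\pmod{\varpi}$ and $z\sigma(h)=h$. So $z=h\varpi h^{-1}\varpi^{-1}$, and $[u]=0$. ∎

## 5. The construction: (4) implies (1)

Assume (4), choose $m$ as in Theorem A, and put $n=km$ and $O=O_K$. Let $mm'\equiv1\pmod N$. By Corollary 3.3, the maps $\psi_k^{\rm CNT}$ and $\psi_m^{\rm CNT}$ exist over every finite $L/K$. Hence so does $\psi_n^{\rm CNT}$.

**Lemma 5.1.** *For sufficiently large $t$, there is a $KG$-bimodule $B$ with rational-valued character such that:*

(i) *$B$ induces $\hat\psi^n+t\,\mathrm{Ind}_1^G\mathrm{Res}_1^G$ on $\mathrm{Ch}(G)$.*

(ii) *For each prime $\mathfrak p$ of $K$ above a prime $p\mid N$, the completion $B_{\mathfrak p}$ contains a full lattice $C_{\mathfrak p}$ which is a projective $O_{\mathfrak p}G\otimes_{\mathbb Z_p}\Sigma_p^{\rm op}$-module.*

*Proof.* Consider the virtual character
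$$\beta=\sum_{\chi,\theta}\langle\psi^n\chi,\theta\rangle\,\chi\boxtimes\bar\theta$$
of $G\times G$. It is Galois-invariant, hence rational-valued. As a virtual bimodule it induces $\hat\psi^n$. To show that $\beta\in\mathrm{Ch}_K(G\times G)$, we must show that $\mu=\langle\psi^n\chi,\theta\rangle$ kills $[\chi]-[\theta]$ in $\mathrm{Br}(K(\chi,\theta))$. By Lemma 2.1, this is equivalent to
$$(n-1)\mu[\chi]=0.$$

The prime-to-$k$ part of the order of $[\chi]$ divides $n-1$, by the choice of $m$. Also $\mu=\langle\psi^k\chi,\psi^{m'}\theta\rangle$, and $\psi^{m'}\theta$ is irreducible with the same field of values as $\theta$. So the $k$-part of that order divides $\mu$, by (4). This proves $\beta\in\mathrm{Ch}_K(G\times G)$.

For large $t$, the class $\beta+t[KG\otimes_KKG]$ is therefore the class of a bimodule $B$. This gives (i).

For (ii), take $C',C''$ from Lemma 3.2, with $n$ in place of $k$. The quotient $\mathbb Z_pG/\Sigma$ is torsion-free, hence projective over the maximal order $\Sigma$. So $\mathbb Z_pG\otimes\mathbb Z_pG$ is a projective generator over $\mathbb Z_pG\otimes\Sigma^{\rm op}$. For large $t$ we can thus write
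$$(\mathbb Z_pG\otimes\mathbb Z_pG)^t\cong C''\oplus C'''.$$
By (i) and Lemma 3.2, the modules $B_{\mathfrak p}$ and $K_{\mathfrak p}\otimes(C'\oplus C''')$ over $K_{\mathfrak p}G\otimes\Sigma^{\rm op}$ become isomorphic over $\bar{\mathbb Q}_p$. By the Noether–Deuring theorem they are isomorphic. Take $C_{\mathfrak p}$ to be the image of $O_{\mathfrak p}\otimes(C'\oplus C''')$. ∎

Fix $t$, $B$ and the $C_{\mathfrak p}$. Fix also a full $O[1/N]$-lattice $\mathcal B\subset B$ stable under $G$ on both sides.

**Lemma 5.2.** *Let $\mathfrak p\mid p\mid N$, and let $S$ be a $p$-adically complete commutative $O_{\mathfrak p}$-algebra. The endomorphism $B\otimes-$ of $K_1(S[1/p]G)$ preserves the image of $K_1(SG)$.*

*Proof.* We use (3.3). A class coming from $z\in K_1(S\Sigma)$ is sent to the image of $C_{\mathfrak p}\otimes z\in K_1(SG)$.

Let $a_1,\dots,a_r$ be a $\mathbb Z_p$-basis of $J$. Every element of $1+JSG$ is a specialization of
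$$u=1+\sum x_ia_i\in TG,\qquad T=O_{\mathfrak p}\langle x_1,\dots,x_r\rangle.$$
Theorem B gives $v\in K_1(TG)$ with $\mathrm{Det}\,v=\psi_n\mathrm{Det}\,u$. By (2.1), the classes $B\otimes[u]$ and $v+t\,\mathrm{Ind}_1^G\mathrm{Res}_1^G[u]$ have the same determinant. By Lemma 4.1 they are equal in $K_1(T[1/p]G)$. Now specialize to $S$. ∎

### The module $\Lambda(P)$

Let $R$ be a flat, finitely generated $O$-algebra. Write $R_{\mathfrak p}$ for its $\mathfrak p$-adic completion, and put $\hat R=\prod_{\mathfrak p\mid N}R_{\mathfrak p}$. We use two standard facts on gluing.

First, projective $RG$-modules are equivalent to pairs of projective modules over $R[1/N]G$ and $\hat RG$, together with an isomorphism between them over $\hat R[1/N]G$. This is formal gluing [St, Tag 05ES]. Projectivity descends along the faithfully flat map $R\to R[1/N]\times\hat R$.

Second, changing the gluing isomorphism by an automorphism $\gamma$ changes the class in $K_0(RG)$ by the image of $[\gamma]$, up to sign, under
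$$K_1(\hat R[1/N]G)\to K_0(\hat RG,\hat R[1/N]G)\cong K_0(RG,R[1/N]G)\to K_0(RG).$$
The middle isomorphism is Karoubi's excision for completion [W, V.7]. In particular, the class does not change if $[\gamma]$ comes from $K_1(\hat RG)$.

Let $P$ be a projective $RG$-module, and put $P_{\mathfrak p}=R_{\mathfrak p}\otimes_RP$. A *form* of $P_{\mathfrak p}$ is a projective $R_{\mathfrak p}\Sigma$-module $P^0_{\mathfrak p}$ together with an isomorphism
$$\phi_{\mathfrak p}:R_{\mathfrak p}G\otimes_{R_{\mathfrak p}\Sigma}P^0_{\mathfrak p}\xrightarrow{\ \sim\ }P_{\mathfrak p}.$$
Forms exist: lift $P_{\mathfrak p}/JP_{\mathfrak p}$ to a projective $R_{\mathfrak p}\Sigma$-module, and use that projective modules are determined by their reductions modulo a radical ideal. For the same reason, $P^0_{\mathfrak p}$ is unique up to isomorphism.

Choose a form for each $\mathfrak p\mid N$. It identifies $B_{\mathfrak p}\otimes_{O_{\mathfrak p}G}P_{\mathfrak p}$ with $B_{\mathfrak p}\otimes_{O_{\mathfrak p}\Sigma}P^0_{\mathfrak p}$. Define
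$$\Lambda(P)=\bigl\{x\in\mathcal B\otimes_{OG}P:\ \text{the image of }x\text{ lies in }C_{\mathfrak p}\otimes_{O_{\mathfrak p}\Sigma}P^0_{\mathfrak p}\text{ for all }\mathfrak p\mid N\bigr\}.$$
The module $\mathcal B\otimes_{OG}P$ is projective over $R[1/N]G$, and $C_{\mathfrak p}\otimes P^0_{\mathfrak p}$ is projective over $R_{\mathfrak p}G$. The module $\Lambda(P)$ is obtained by gluing these, so it is projective over $RG$.

**Proposition 5.3.** *The formula*
$$\Psi[P]=[\Lambda(P)]-t\,[\mathrm{Ind}_1^G\mathrm{Res}_1^GP]$$
*is independent of the forms. It extends to an additive operation over $O$, which restricts to $\psi_n^{\rm CNT}$ on every $\mathrm{Cl}(O_LG)$.*

*Proof.* *Independence.* Up to isomorphism, another form is $(P^0_{\mathfrak p},u\phi_{\mathfrak p})$ with $u\in\mathrm{Aut}(P_{\mathfrak p})$. This changes the gluing by $B\otimes u$. By Lemma 5.2, the class $[\Lambda(P)]$ is unchanged.

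Forms and gluing are compatible with direct sums and base change. So $\Psi$ is additive and natural on flat, finitely generated $O$-algebras.

*Extension to all algebras.* The functor of idempotents in $M_r(RG)$ is represented by a finitely generated $O$-algebra. This algebra is smooth, hence flat, because idempotents lift modulo nilpotent ideals. For an idempotent matrix $e$ over an arbitrary $RG$, define $\Psi(e)$ by specializing the value of $\Psi$ on the universal idempotent.

Now consider triples of idempotent matrices $e,e',e''$ of fixed sizes, together with an isomorphism $\operatorname{im}e\oplus\operatorname{im}e'\cong\operatorname{im}e''$. Writing the isomorphism and its inverse as matrices shows that this functor is also represented by a finitely generated $O$-algebra. That algebra is smooth too, because isomorphisms of projective modules lift modulo nilpotent ideals.

So $\Psi(e)+\Psi(e')=\Psi(e'')$ holds in the universal case, and therefore always. It follows that $\Psi$ defines a natural additive map on every $K_0(RG)$.

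*Class groups.* By Swan's theorem [CR, §32], $\mathrm{Cl}(O_LG)$ is generated by classes $x=[P]-[O_LG]$, where $P\subset O_LG$ is a locally free ideal of index prime to $N$. Use the same forms for $P$ and $O_LG$. Then $\Lambda(P)$ and $\Lambda(O_LG)$ agree at the primes dividing $N$.

For $\mathfrak q\nmid N$, write $P_{\mathfrak q}=z_{\mathfrak q}(O_{L,\mathfrak q}G)$. Then $\Lambda(P)_{\mathfrak q}=(B\otimes z_{\mathfrak q})\Lambda(O_LG)_{\mathfrak q}$. By (2.3),
$$x=\sum_{\mathfrak q}\partial z_{\mathfrak q},\qquad 
\Psi(x)=\sum_{\mathfrak q}\partial\bigl(B\otimes z_{\mathfrak q}-t\,\mathrm{Ind}_1^G\mathrm{Res}_1^Gz_{\mathfrak q}\bigr).$$
By (2.1), the term in parentheses has determinant $\psi_n\mathrm{Det}\,z_{\mathfrak q}$. Hence $\Psi(x)=\psi_n^{\rm CNT}(x)$. ∎

Since $m'n\equiv k\pmod N$, Köck's theorem now gives
$$\sigma^m\circ\Psi=\psi_{m'}^{\rm CNT}\psi_n^{\rm CNT}=\psi_k^{\rm CNT}\quad\text{on }\mathrm{Cl}(O_LG).$$
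To obtain an additive operation, choose integers $a,b$ with $am+b(m+N)=1$. Then $(a\,\mathrm{Ad}^m+b\,\mathrm{Ad}^{m+N})\circ\Psi$ is additive and has the same restriction to class groups. This proves (1) and the formula in Theorem A.

**Remark 5.4.** Suppose that $\mu_N\subset K$ and that the Sylow $p$-subgroups of $G$ are abelian for all $p\mid k$. Choose $m$ so that $n\equiv1$ modulo the prime-to-$k$ part of $N$. Then $h\mapsto h^n$ is an endomorphism $[n]$ of every nilpotent subgroup.

By Brauer induction, write $1=\sum a_i\mathrm{Ind}_{H_i}^G\lambda_i$ with $H_i$ nilpotent and $\lambda_i$ linear. Since $\hat\psi^n$ commutes with induction, the combination of exact functors
$$P\mapsto\sum a_i\bigl[\mathrm{Ind}_{H_i}^G\,[n]_*(\lambda_i\otimes\mathrm{Res}^G_{H_i}P)\bigr]$$
induces $\hat\psi^n$ on characters. Here $[n]_*$ is extension of scalars along $[n]$. By (2.1) and (2.3), this combination can replace $\Psi$.

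## 6. Necessity

Clearly (1) implies (2). We prove that (2) implies (3) by evaluating an operation on a universal line bundle.

Put $A=\mathbb Z[x,y,z]/(x(1-x)-yz)$. Let $\mathcal L$ be the image of the idempotent $\begin{pmatrix}x&y\\ z&1-x\end{pmatrix}$, and put $\varepsilon=[\mathcal L]-1$. Every invertible module over a Dedekind domain has two generators, and so is a specialization of $\mathcal L$.

**Lemma 6.1.** *If $\Gamma$ is a regular Noetherian ring, not necessarily commutative, then every element of $K_0(\Gamma\otimes A)$ is uniquely $\eta_0+\eta_1\varepsilon$ with $\eta_0,\eta_1\in K_0(\Gamma)$.*

*Proof.* The scheme $\operatorname{Spec}A$ is covered by open subsets of the affine plane, so $\Gamma\otimes A$ is regular. We have $A[1/y]=\mathbb Z[x,y^{\pm1}]$ and $A/y=\mathbb Z[z]\times\mathbb Z[z]$. Localization and the fundamental theorem give an exact sequence
$$K_0(\Gamma)\xrightarrow{\rm diag}K_0(\Gamma)^2\to K_0(\Gamma\otimes A)\to K_0(\Gamma)\to0.$$
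Since $\mathcal L\cong(x,y)$, we have $\varepsilon=-[A/(x,y)]$. The lemma follows. ∎

**Lemma 6.2.** *Let $L_1$ be a totally imaginary number field, and let $M,r\ge1$. There is a finite extension $L/L_1$ such that $\mathrm{Pic}(O_L[1/M])$ surjects onto $\mathbb Z/r$.*

*Proof.* Choose a cyclic extension $E=L_1[X]/(f)$ of degree $r$. Choose a monic $f_1$ of degree $r$ which is close to $f$ at all primes that divide $M$ or ramify in $E$, and which is Eisenstein at one further prime. Put $L=L_1[X]/(f_1)$.

Ramification at the last prime shows that $L\cap E=L_1$. By Krasner's lemma, the primes of $L$ above the other chosen primes split completely in $EL$. So $EL/L$ is cyclic of degree $r$, unramified, and split above $M$. Class field theory gives the result. ∎

We need one computation. Let $N\mid M$, put $R=O_L[1/M]$, and let $\mathfrak q\nmid M$ be a prime with uniformizer $\varpi$. For $\eta\in\mathrm{Ch}_{L_{\mathfrak q}}(G)$, let $z_\eta\in K_1(L_{\mathfrak q}G)$ be multiplication by $\varpi$ on the virtual module $\eta$. Then
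$$\mathrm{Det}(z_\eta)(\chi)=\varpi^{\langle\chi,\eta\rangle},\qquad
\psi_k\mathrm{Det}(z_\eta)(\chi)=\varpi^{\langle\chi,\hat\psi^k\eta\rangle}.\tag{6.1}$$
If $\eta$ is the character of $\tilde\eta\in K_0(RG)$, then by (2.3) the class $\partial z_\eta\in\mathrm{Cl}(O_LG)$ maps to $\tilde\eta\cdot([\mathfrak q]-1)$ in $K_0(RG)$.

**Proof that (2) implies (3).** Let $\Theta$ be an operation as in (2), and fix $\eta\in\mathrm{Ch}(G)$. Choose a totally imaginary number field $L_1\supset K$ that splits $G$. Choose a multiple $M$ of $N$ such that $R_1=O_{L_1}[1/M]$ is principal. Then $R_1G$ is a product of matrix rings over $R_1$. So $K_0(RG)=\mathrm{Ch}(G)\otimes K_0(R)$ for every $R_1$-algebra $R$.

By Lemma 6.1,
$$\Theta(\eta\varepsilon)=\eta_0+\eta_1\varepsilon\tag{6.2}$$
over $L_1\otimes A$, for some $\eta_0,\eta_1\in\mathrm{Ch}(G)$. Since $K_0$ commutes with filtered colimits, we may enlarge $M$ so that (6.2) holds over $R_1\otimes A$.

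Let $L/L_1$ be finite, and let $\mathfrak q$ be a prime of $R=O_L[1/M]$. Specialize $\mathcal L$ to $\mathfrak q$. By (6.2), naturality, hypothesis (2) and (6.1),
$$\eta_0+\eta_1([\mathfrak q]-1)=\Theta\bigl(\eta([\mathfrak q]-1)\bigr)=(\hat\psi^k\eta)([\mathfrak q]-1).$$
So $\eta_0=0$, and every coefficient of $\eta_1-\hat\psi^k\eta$ kills $\mathrm{Pic}(O_L[1/M])$. By Lemma 6.2, $\eta_1=\hat\psi^k\eta$.

Now suppose that $F\supset K$ and $\eta\in\mathrm{Ch}_F(G)$. Lemma 6.1 for $\Gamma=FG$ gives $\Theta(\eta\varepsilon)=\eta'_0+\eta'_1\varepsilon$ over $F\otimes A$, with $\eta_1'\in\mathrm{Ch}_F(G)$. Comparing with (6.2) over a common extension of $F$ and $L_1$ gives $\eta_1'=\hat\psi^k\eta$. ∎

**Proof that (3) implies (4).** Fix $\chi,\theta$, and put $\mu=\langle\psi^k\chi,\theta\rangle$. Let $F$ be the function field of the Severi–Brauer variety of $A_\theta$ over $K(\chi,\theta)$. Then $\theta\in\mathrm{Ch}_F(G)$. By (3), $\hat\psi^k\theta\in\mathrm{Ch}_F(G)$, so $s_F(\chi)$ divides $\mu$.

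The index reduction theorem of Schofield and Van den Bergh [SV] states that
$$s_F(\chi)=\gcd_{j\in\mathbb Z}\ \mathrm{ind}([\chi]-j[\theta]),$$
where the indices on the right are taken over $K(\chi,\theta)$.

Let $p\mid k$. For some $j$, the $p$-primary component of $\mu([\chi]-j[\theta])$ therefore vanishes. By Lemma 2.1, this class equals $(1-jk)\mu[\chi]$. Since $p\nmid1-jk$, the $p$-primary component of $\mu[\chi]$ vanishes. The order of $[\chi]$ is $s_{K(\theta)}(\chi)$, so (4) follows. ∎

This completes the proof of Theorem A.

## 7. Proof of Theorem C

Let $H=\langle a,b^3\rangle$, which is cyclic of order $21$. Let $\chi$ be induced from a faithful linear character of $H$. It is irreducible of degree $3$. We have $\chi(b^3)=3\omega$ for a primitive cube root of unity $\omega$, and $\mathbb Q(\chi)=\mathbb Q(\omega,\sqrt{-7})$.

*The multiplicity.* The sum of $\chi(g^3)$ over $g\in H$ is $3\sum_i\chi(a^i)=0$. Every element of $bH$ has cube $b^3$, and every element of $b^2H$ has cube $b^6$. Hence
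$$\langle\psi^3\chi,1\rangle=\frac{21\cdot3\omega+21\cdot3\omega^2}{63}=-1.\tag{7.1}$$

*The Schur index.* The algebra $A_\chi$ is the cyclic algebra of $\mathbb Q(\zeta_{21})/\mathbb Q(\chi)$ with parameter $\omega$. At a prime above $7$, this cubic extension is totally ramified with residue field $\mathbb F_7$. Norms of units reduce to cubes, and $\omega$ is not a cube in $\mathbb F_7$. So $A_\chi$ has index $3$. Since $K$ is quadratic, $s_K(\chi)=3$.

*The field.* The reduced binary quadratic forms of discriminant $-211$ are $(1,1,53)$ and $(5,\pm3,11)$, so $K$ has class number $3$. Since $-211\equiv-1\pmod{21}$, the primes $3$ and $7$ are inert in $K$. In particular, the hypotheses of [CNT] hold.

Put $R=O_K[1/21]$ and $R'=O_{K(\chi)}[1/21]$. Then $\mathrm{Pic}(R)\cong\mathbb Z/3$. This group injects into $\mathrm{Pic}(R')$, because $[K(\chi):K]=4$. Let $\mathfrak q$ be a nonprincipal prime of $R$.

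The analogue of (2.2) for $R$ gives a homomorphism
$$d:\ker\bigl(K_0(RG)\to K_0(KG)\bigr)\to\mathrm{Pic}(R'),$$
which sends $\partial z$ to the class of the ideal defined by $\mathrm{Det}(z)(\chi)$.

*The contradiction.* Suppose that an operation $\Theta$ restricts to $\psi_3^{\rm CNT}$ on $\mathrm{Cl}(O_KG)$. Let $\mathbf 1\in K_0(RG)$ be the class of the trivial module. By Lemma 6.1,
$$\Theta(\mathbf 1\cdot\varepsilon)=\eta_0+\eta_1\varepsilon\qquad\text{with }\eta_0,\eta_1\in K_0(RG).$$
Specializing $\mathcal L$ to $R$ gives $\eta_0=\Theta(0)=0$.

Put $\xi=\mathbf 1\cdot([\mathfrak q]-1)$. Specializing $\mathcal L$ to $\mathfrak q$ and using (6.1), we get
$$d(\Theta\xi)=[\mathfrak qR']^{\langle\chi,\eta_1\rangle}=1,$$
because $s_K(\chi)=3$ divides the exponent.

On the other hand, $\xi$ is the image of $\partial z_1\in\mathrm{Cl}(O_KG)$. So naturality, (6.1) and (7.1) give
$$d(\Theta\xi)=[\mathfrak qR']^{\langle\psi^3\chi,1\rangle}=[\mathfrak qR']^{-1}\ne1.$$
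This is a contradiction. ∎
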